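\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbb{I}}

\title{Adaptive enrichment trial designs with strong error control\\ at no cost in power, using weighted target populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptive enrichment trial should establish which patients benefit from a treatment, and not only that some do. The first goal requires strong control of the familywise error rate, while the second requires only a test of the global null hypothesis. We prove that the two goals need exactly the same data when the reported population may be a weighted mixture of subgroups. Take any level $\alpha$ test of the global null that remains valid for conservative stagewise $p$-values. Without changing when it rejects, we attach an explicit target population to each rejection, and the probability of reporting a population with no average benefit is at most $\alpha$. This holds for any number of subgroups and analyses, any adaptation rule, and effects of either sign. Versions are given for correlated statistics and, in finite samples, for binary outcomes. A design that has merely been calibrated at the global null can also be converted. If no subgroup is harmed, the extra sample size and the lost power are then negligible as $\alpha\to0$, uniformly over designs. Finally, we show that the result fails if the reported population must be an unweighted union of subgroups.
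\end{abstract}

\section{Introduction}
Adaptive enrichment designs use interim data to move recruitment towards the patients who appear to benefit. Because the population tested at the end is chosen from the data, confirmatory trials must control the familywise error rate (FWER) in the strong sense, that is, under every configuration of the subgroup effects. It is much easier to control the error rate at the single configuration in which all effects are zero. A central question for these designs is how much must be paid to pass from this weak control to strong control.

Existing answers depend on the design. \citet{mt} show that weak control suffices for the threshold selection rule when no subgroup effect is negative. \citet{bbj} apply this rule to a joint model for a biomarker and survival, with two subgroups, and assume instead that the effect in the full population is non-negative. \citet{stallard} treats nested subgroups with ordered effects. Closed testing \citep{marcus} needs no such condition, but it may reject the global null without rejecting the hypothesis for any population. \citet{rfl} optimise over strongly valid designs by linear programming, for two subgroups and two stages. Other authors gain freedom in the design by testing only the global null \citep{simon,sandoval}, and \citet{imbens} propose this as an objective in its own right. A rejection then does not say whom to treat.

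We show that such a rejection can be made to say whom to treat, at no cost. The reported population is a data-dependent mixture of the subgroups, a type of estimand also used by \citet{shao}. Our main result, Theorems~\ref{thm:main} and~\ref{thm:all}, is that \emph{every} test of the global null that is valid in the usual sense for adaptive designs identifies such a population with strong FWER control. Its rejection region, level and sample size are unchanged. Theorem~\ref{thm:any} treats all remaining designs, including those calibrated by simulation at the global null, at a cost that vanishes as $\alpha\to0$ when no subgroup is harmed.

The classical result of this kind is that of \citet{scheffe}: a significant $F$-test identifies a significant contrast. That argument needs a convex acceptance region and a sampling plan fixed in advance. \citet{rosenblum} asks when a significant overall $z$-test can identify one of two subgroups at no cost. In adaptive experiments, linear statistics and standard betting martingales bound an average of the effects with weights chosen before each observation \citep{howard,imbens}. However, tests of a conditional mean null need not be valid for the average mean \citep[Appendix G]{xu}. The new step here is to choose each weight \emph{after} its observation, in a way that works for an arbitrary test. We rely on the conditional error function \citep{ph,ms}, viewed as a martingale as in \citet{koning} and \citet{bf}.

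\section{Motivating example}
\label{sec:example}
The breast cancer trial of \citet{bbj} has two subgroups, defined by HER2 status. A finer molecular classification would give many subgroups, some of which might be harmed. Calibration at the global null can then fail completely.

Consider $J$ subgroups of equal size with independent statistics $Z_j\sim N(m_j,1)$, where $m_j$ is proportional to the effect in subgroup $j$. Select $S=\{j:Z_j>0\}$, and declare benefit in the selected population if $|S|^{-1/2}\sum_{j\in S}Z_j$ exceeds its upper $\alpha$ quantile $b_J$ under the global null. By the law of large numbers, $b_J/\sqrt J\to\pi^{-1/2}=0.564$. Now let $m_j=5$ in $3\%$ of the subgroups and $m_j=-0.6$ in the rest. Then, in probability and to the accuracy shown,
\[
\frac{|S|}{J}\to0.296,\qquad \frac1J\sum_{j\in S}m_j\to-0.0096,\qquad \frac{1}{\sqrt{J|S|}}\sum_{j\in S}Z_j\to0.576 .
\]
The selected population is harmed on average, yet benefit is declared with probability tending to one. Sign conditions therefore cannot simply be removed from the existing theorems, and a different way of reporting the population is needed.

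\section{Modelling of sequential data in defined subgroups}
\label{sec:model}
\subsection{Subgroups, target populations and notation}
There are $J$ disjoint subgroups with prevalences $\lambda_j$ and treatment effects $\theta=(\theta_1,\dots,\theta_J)\in\RR^J$, where positive values indicate benefit. A \emph{target population} is a non-zero vector $w\in[0,\infty)^J$, with effect and null hypothesis
\[
\theta_w=\frac{\sum_jw_j\theta_j}{\sum_jw_j},\qquad H_{0,w}:\theta_w\le0 .
\]
A union $S$ of subgroups corresponds to $w_j=\lambda_j\one\{j\in S\}$. For general $w$, consider the policy that treats a patient from subgroup $j$ with probability proportional to $w_j/\lambda_j$. When effects are differences in means, $\theta_w>0$ says that this policy improves on treating nobody.

A procedure either makes no claim, or reports a data-dependent $W$ and rejects $H_{0,W}$. It \emph{strongly controls the FWER} at level $\alpha\in(0,1)$ if
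\begin{equation}
\label{eq:fwer}
\PP_\theta(\text{reject and }\theta_W\le0)\le\alpha\qquad\text{for all }\theta\in\RR^J .
\end{equation}
We write $\nu$, $\phi$ and $\Phi$ for the standard normal law, density and distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\subsection{The trial model}
We divide the trial into $T$ steps, each of which reveals the new data from one subgroup. Let $\FF_t$ be the history after step $t$. The subgroup $j_t$ and the information increment $\II_t\ge0$ are $\FF_{t-1}$-measurable, and the standardised statistic for the step satisfies
\begin{equation}
\label{eq:model}
Z_t\mid\FF_{t-1}\sim N\big(\theta_{j_t}\sqrt{\II_t},\,1\big),\qquad t=1,\dots,T .
\end{equation}
A trial with $K$ analyses has $T=JK$ steps, with the $J$ increments of a stage fixed at the preceding analysis. Once a subgroup is dropped or the trial has stopped, the corresponding steps have $\II_t=0$ and are ignored.

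This is the canonical joint distribution of group sequential theory, written in increments. It also covers any jointly normal sequence of estimates of $\theta_j$ with known covariance: regress each estimate on the earlier ones and standardise the residual \citep[compare][]{td}. This includes the normal approximation for the conditional score estimates in a joint model, which need not have the canonical covariance. As usual with survival data, interim decisions must not use further information that predicts later statistics \citep{bp}. We take \eqref{eq:model} as given and do not study the approximation.

\subsection{Conditional error tests}
\begin{definition}
\label{def:mono}
A \emph{monotone test} of level $\alpha$ starts from $A_0=\alpha$. Before step $t$, a non-decreasing function $a_t:\RR\to[0,1]$ is chosen using $\FF_{t-1}$, subject to
\[
m_t:=\int a_t\,d\nu\le A_{t-1}.
\]
The conditional error is then updated to $A_t=a_t(Z_t)$. The test rejects with probability $A_T$.
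\end{definition}
Usually $A_T\in\{0,1\}$, and early stopping for efficacy or futility corresponds to $A_t=1$ or $A_t=0$. Adaptations need not be planned. A conditional error function for a whole stage that is non-decreasing in each subgroup statistic has this form, as is seen by integrating out the subgroups not yet revealed. Examples are the combination tests of \citet{bk} and \citet{lw}, with pooled, maximum, Simes or Fisher statistics within stages.

\section{Adaptive enrichment schemes with weighted target populations}
\label{sec:scheme}
\subsection{The weighting rule}
Let $a:\RR\to[0,1]$ be non-decreasing with mean $m=\int a\,d\nu$. If $a$ is constant, put $w_a=0$. Otherwise define
\begin{equation}
\label{eq:weight}
\bar z=\frac{\int z\,(m-a)^+\,d\nu}{\int(m-a)^+\,d\nu},\qquad
w_a(z)=\begin{cases}\Big(1-\dfrac{m}{a(z)}\Big)(z-\bar z)&\text{if }a(z)>m,\\[1ex]0&\text{otherwise.}\end{cases}
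\end{equation}
For example, $a(z)=\one\{z>b\}$ gives $w_a(z)=z\Phi(b)+\phi(b)$ for $z>b$. The target population reported by the trial is
\begin{equation}
\label{eq:W}
W_j=\sum_{t:\,j_t=j}\sqrt{\II_t}\;w_{a_t}(Z_t),\qquad j=1,\dots,J .
\end{equation}
Thus a subgroup earns weight only at steps where its data take the conditional error above its null mean. If $W=0$ we report the full population. This cannot happen when a non-randomised test rejects, because the conditional error has then risen from $\alpha$ to $1$.

The rule is built so that the weight cancels any gain in conditional error caused by a true effect, whatever its size or sign.

\begin{lemma}
\label{lem:step}
We have $w_a\ge0$. If $Z\sim N(\mu,1)$ with any $\mu\in\RR$, then $\EE\big[a(Z)\exp\{-\mu w_a(Z)\}\big]\le m$.
\end{lemma}
\begin{proof}See Supplement~\ref{s:main}.\end{proof}

\subsection{Strong control of the FWER}
\begin{theorem}
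\label{thm:main}
For any design satisfying \eqref{eq:model} and any monotone test of level $\alpha$, the weights \eqref{eq:W} satisfy
\begin{equation}
\label{eq:main}
\PP_\theta\big(\text{reject and }\theta^\top W\le x\big)\le\alpha e^{x}\qquad\text{for all }\theta\in\RR^J,\ x\in\RR .
\end{equation}
In particular, reporting $W$ whenever the test rejects strongly controls the FWER at level $\alpha$.
\end{theorem}
\begin{proof}See Supplement~\ref{s:main}.\end{proof}

Monotonicity is less restrictive than it may appear. Adaptive tests are normally required to stay valid when the $p$-values $p_t=1-\Phi(Z_t)$ are conservative, in the sense that
\begin{equation}
\label{eq:clud}
\PP(p_t\le u\mid\FF_{t-1})\le u\qquad\text{for all }u\in[0,1]\text{ and all }t .
\end{equation}
This is the p-clud condition of \citet{bpb}, applied to each step. Monotone tests have this property, and every test with this property is dominated by a monotone one.

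\begin{theorem}
\label{thm:all}
Let a planned design reject with probability $R=R(Z_1,\dots,Z_T)$, a Borel function. Suppose that $\EE R\le\alpha$ under every law satisfying \eqref{eq:clud}. Then there is a monotone test of level $\alpha$ with $A_T\ge R$. Consequently, the original design and test, together with the weights \eqref{eq:W} of this monotone test, satisfy \eqref{eq:main}.
\end{theorem}
\begin{proof}See Supplement~\ref{s:all}.\end{proof}

It follows that any combination of rejection probabilities and sample sizes attainable by a test valid under \eqref{eq:clud} is attainable with strong control. A design can be optimised as if only the global null mattered, and the target population can be added afterwards.

\subsection{Threshold selection}
In the two-stage threshold design, subgroup $j$ continues if its first-stage statistic $Z_j^{(1)}$ exceeds a constant $\zeta$.

\begin{corollary}
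\label{cor:threshold}
Suppose that the conditional error at the interim analysis is a non-decreasing function of $\max(Z_j^{(1)},\zeta)$, $j=1,\dots,J$, and that the final test is non-decreasing in the second-stage statistics. If the test has level $\alpha$ at $\theta=0$, then reporting $W$ strongly controls the FWER, and $W_j=0$ for every dropped subgroup.
\end{corollary}
\begin{proof}See Supplement~\ref{s:main}.\end{proof}

There is no condition on $J$, $\zeta$, the prevalences or the signs of the effects. When a single subgroup continues, the claim is the ordinary rejection of that subgroup's hypothesis. The pooled statistic of Section~\ref{sec:example} is not monotone, since a subgroup just above the threshold dilutes the others. A truncated product of the subgroup $p$-values is one monotone replacement.

\section{Alternative models and their target populations}
\subsection{Correlated statistics}
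Overlapping subgroups, a shared control arm and multiple endpoints all give correlated estimates. Suppose that at stage $k$ we choose, using $\FF_{k-1}$, a set $S_k\subseteq\{1,\dots,J\}$ and a positive definite matrix $\Sigma_k$, and observe $Y_k\mid\FF_{k-1}\sim N(\theta_{S_k},\Sigma_k)$. Call a test monotone if $A_k=a_k(Y_k)$, where $a_k$ takes values in $[0,1]$, is non-decreasing in each coordinate, and has mean at most $A_{k-1}$ under $N(0,\Sigma_k)$.

\begin{theorem}
\label{thm:cor}
For every such test with $A_0=\alpha$, there are weights $W\in[0,\infty)^J$, computable from the data, that satisfy \eqref{eq:main}.
\end{theorem}
\begin{proof}See Supplement~\ref{s:cor}.\end{proof}

The weights are given in \eqref{eq:follmer}. They average the drift of \citet{follmer} along a Brownian bridge; see also \citet{lehec}. No condition is placed on the signs of the correlations.

\subsection{Binary outcomes with time trends}
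For binary outcomes there is an exact equivalence, with no normal approximation and no monotonicity assumption. Patients $t=1,\dots,n$ are recruited from subgroups and randomised by any planned response-adaptive rule. Given the history, patient $t$ responds with probability $q_{0t}$ on control and $q_{1t}$ on treatment. These probabilities may be arbitrary functions of the history, and $\delta_t=q_{1t}-q_{0t}$.

\begin{theorem}
\label{thm:binary}
A test with rejection probability $R$ has level $\alpha$ under all laws with $\delta_t\le0$ for every $t$ if and only if there are weights $w_t\in[0,1]$, determined by the history before patient $t$, such that
\[
\EE\Big[R\,\one\Big\{\sum_tw_t\delta_t\le0\Big\}\Big]\le\alpha\qquad\text{under every law.}
\]
\end{theorem}
\begin{proof}See Supplement~\ref{s:binary}.\end{proof}

When the risk difference is constant within subgroups, $W_j$ is the sum of the $w_t$ over patients from subgroup $j$. The proof dominates the test by a betting strategy, an idea developed for bounded means by \citet{clerico}.

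\section{Results}
\subsection{Designs calibrated only at the global null}
Many designs are calibrated by simulation at $\theta=0$ alone and need not be valid under \eqref{eq:clud}. These too can be converted. For $c\ge1$, the \emph{$c$-fold version} of a design collects information $c\,\II_t$ at step $t$ and applies the original recruitment and stopping rules to a fraction $1/c$ of the data. It has the same analyses and the same selection probabilities as the original, with all information levels multiplied by $c$.

\begin{theorem}
\label{thm:any}
Take any planned design whose rejection probability $R$ satisfies $\EE_0R\le\alpha$. Let $c\ge1$ and $s=c^{-1/2}$. On the $c$-fold version of the design there is a randomised procedure that strongly controls the FWER at level $\alpha$ over all of $\RR^J$, and that satisfies
\[
\PP_\theta(\text{reject})\ \ge\ \EE_\theta R-\frac{s^s}{(1+s)^{1+s}}\,\alpha^{1-s}\qquad\text{for all }\theta\in[0,\infty)^J .
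\]
\end{theorem}
\begin{proof}See Supplement~\ref{s:any}.\end{proof}

The bound does not involve $J$, $T$ or the design. With no extra information, the loss is at most $1/4$. With $c=1+\varepsilon$, it tends to zero whenever $\varepsilon\le1$ and $\varepsilon\log(1/\alpha)\to\infty$. Hence, for alternatives in which no subgroup is harmed, strong control is asymptotically free even in comparison with the best design that controls error at one point only. We do not claim that the constants are sharp.

\subsection{Size of the reported effect}
One might fear that the reported population has an effect that is positive but negligible. This is no more likely than in a conventional trial of the same size.

\begin{proposition}
\label{prop:size}
If \eqref{eq:fwer} holds and $\sum_t\II_t\le\II_{\max}$, then for all $\theta\in\RR^J$ and $\delta\ge0$,
\[
\PP_\theta(\text{reject and }\theta_W\le\delta)\le\Phi\big(\delta\sqrt{\II_{\max}}-z_\alpha\big).
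\]
\end{proposition}
\begin{proof}See Supplement~\ref{s:limits}.\end{proof}

\subsection{Limits of the equivalence}
We now show that neither the weights nor the conditions of Theorems~\ref{thm:all} and~\ref{thm:any} can simply be dropped. In both examples the trial has one stage, with information $\II_j$ in subgroup $j$, and $J\to\infty$ with $\alpha$ fixed.

\begin{proposition}
\label{prop:limits}
\begin{enumerate}
\item[(a)] Let $\II_j\propto\lambda_j\propto4^j$ and $\theta_j\sqrt{\II_j}=\mu>0$ for all $j$, where $J\mu^2\to\infty$ and $J\mu^4\to0$. Then a monotone test has power tending to one. Any procedure that satisfies \eqref{eq:fwer} and reports only unions of subgroups rejects with probability at most $4\alpha+o(1)$.
\item[(b)] Let $\II_j=1$, and draw the $\theta_j$ independently, equal to $\delta>0$ with probability $1/4$ and to $-\delta$ otherwise, where $J\delta^6\to\infty$ and $\delta^2\log J\to0$. Then there are tests whose size over $(-\infty,0]^J$ tends to zero and whose average power tends to one. Any procedure satisfying \eqref{eq:fwer} rejects with average probability at most $2\alpha+o(1)$.
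\end{enumerate}
\end{proposition}
\begin{proof}See Supplement~\ref{s:limits}.\end{proof}

Part (a) shows that insisting on a union can multiply the required sample size by a factor of order $\sqrt J$. Part (b) shows that validity for all fixed non-positive effects cannot replace \eqref{eq:clud} in Theorem~\ref{thm:all}. It also shows that Theorem~\ref{thm:any} does not extend to alternatives with harmed subgroups.

\section{Discussion}
We have shown that a valid adaptive test of the global null already contains a claim about whom to treat. The claim is extracted by one-dimensional integrals of the conditional error functions, with no intersection tests and no search for a least favourable configuration. The sign conditions of \citet{mt} and \citet{bbj} are not needed, and there is no limit on the number of subgroups or analyses.

The claim is about an average over a weighted population. It does not assert benefit in every subgroup with positive weight, and the weights can depend on the order in which subgroups are revealed within a stage, so this order should be fixed in advance. Where the final label must be a union of subgroups, Proposition~\ref{prop:limits}(a) shows that some cost is unavoidable in general. Identifying the designs for which unions are also free remains open.

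\appendix
\section*{Supplementary material}

\section{Proof of strong control for monotone tests}
\label{s:main}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
The case of constant $a$ is trivial. Otherwise
\[
D:=\int(m-a)^+\,d\nu=\int(a-m)^+\,d\nu>0 .
\]
Let $a(z)>m$. By monotonicity, $z$ exceeds every point at which $a<m$, so $z>\bar z$ and $w_a(z)>0$. Moreover,
\[
z-w_a(z)=\frac{m}{a(z)}\,z+\Big(1-\frac{m}{a(z)}\Big)\bar z ,
\]
so convexity gives $a(z)e^{\mu(z-w_a(z))}\le me^{\mu z}+(a(z)-m)e^{\mu\bar z}$. Where $a(z)\le m$, we have $w_a(z)=0$. Integrating, and then applying Jensen's inequality to the probability measure $D^{-1}(m-a)^+d\nu$, whose mean is $\bar z$, we obtain
\begin{align*}
\int a\,e^{\mu(z-w_a)}\,d\nu&\le\int\min(a,m)\,e^{\mu z}\,d\nu+De^{\mu\bar z}\\
&\le\int\{\min(a,m)+(m-a)^+\}\,e^{\mu z}\,d\nu=me^{\mu^2/2}.
\end{align*}
The law $N(\mu,1)$ has density $e^{\mu z-\mu^2/2}$ with respect to $\nu$, so the result follows.
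\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu_t=\theta_{j_t}\sqrt{\II_t}$ and
\[
G_t=A_t\exp\Big\{-\sum_{l\le t}\mu_l\,w_{a_l}(Z_l)\Big\}.
\]
Both $\mu_t$ and $a_t$ are $\FF_{t-1}$-measurable. Lemma~\ref{lem:step} and $m_t\le A_{t-1}$ therefore give $\EE_\theta(G_t\mid\FF_{t-1})\le G_{t-1}$. Since $G_0=\alpha$ and $G_T=A_Te^{-\theta^\top W}$,
\[
\PP_\theta(\text{reject and }\theta^\top W\le x)=\EE_\theta\big[A_T\one\{\theta^\top W\le x\}\big]\le e^x\,\EE_\theta G_T\le\alpha e^x .
\]
Taking $x=0$ gives \eqref{eq:fwer}. Rejections with $W=0$ are already counted in this event.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Integrating out the unrevealed subgroups within each stage gives a monotone test, so Theorem~\ref{thm:main} applies. At the first-stage step for subgroup $j$, the function $a_t$ is non-decreasing and is constant on $(-\infty,\zeta]$. If the subgroup is dropped, then $a_t(Z_t)=\inf a_t\le m_t$ and the weight is zero. Its second-stage information is also zero.
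\end{proof}

\section{Proof that every valid test is dominated by a monotone test}
\label{s:all}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Set $V_T=R$. For $t=T,\dots,1$ and a history $h\in\RR^{t-1}$, define
\[
a_t(h;z)=\sup_{z'\le z}V_t(h,z'),\qquad V_{t-1}(h)=\int a_t(h;z)\,\nu(dz).
\]
Partial suprema and integrals preserve upper semianalyticity, so these functions are universally measurable. For $\epsilon>0$, there are also universally measurable maps $r_t(h,z)\le z$ with $V_t(h,r_t(h,z))\ge a_t(h;z)-\epsilon$. These facts are Propositions 7.47, 7.48 and 7.50 of \citet{bs}.

Let $\xi_1,\dots,\xi_T$ be independent standard normal variables. Generate $Z_t=r_t(H_{t-1},\xi_t)$, where $H_t=(Z_1,\dots,Z_t)$. Since $Z_t\le\xi_t$, this law satisfies \eqref{eq:clud}. Also $\EE V_t(H_t)\ge\EE V_{t-1}(H_{t-1})-\epsilon$. Thus $\alpha\ge\EE R\ge V_0-T\epsilon$ for every $\epsilon>0$, and so $V_0\le\alpha$.

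Now use the non-decreasing functions $a_t(H_{t-1};\cdot)$ in Definition~\ref{def:mono}. We have $m_1=V_0\le\alpha$ and
\[
m_{t+1}=V_t(H_t)\le a_t(H_{t-1};Z_t)=A_t ,
\]
so this is a monotone test of level $\alpha$. Likewise $R=V_T(H_T)\le A_T$. Rejecting with probability $R$ in place of $A_T$ can only reduce the left side of \eqref{eq:main}.
\end{proof}

\section{Proof for correlated statistics}
\label{s:cor}
\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Fix one stage and drop its subscript, so that $\theta$ now denotes the observed coordinates. Let $\xi\sim N(0,\Sigma)$ and $m=\EE a(\xi)$. We construct $w\ge0$ such that
\begin{equation}
\label{eq:vector}
\EE\big[a(Y)e^{-\theta^\top w(Y)}\big]\le m\qquad\text{whenever }Y\sim N(\theta,\Sigma).
\end{equation}
The proof of Theorem~\ref{thm:main} then applies with $W$ equal to the sum of the stagewise weights, extended by zeros.

If $m=0$, take $w=0$. Otherwise, for $t<1$ let $u(t,x)=\EE a(x+\sqrt{1-t}\,\xi)$. This function is smooth and positive, has $\nabla u\ge0$, and satisfies $\partial_tu+\frac12\operatorname{tr}(\Sigma\nabla^2u)=0$. Where $a(y)>0$, define
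\begin{equation}
\label{eq:follmer}
w(y)=\int_0^1\EE\big[(\nabla\log u)\big(t,\;ty+\sqrt{t(1-t)}\,\xi\big)\big]\,dt .
\end{equation}
Put $w(y)=0$ if $a(y)=0$ or if the integral is infinite.

Let $X_t=\theta t+\Sigma^{1/2}B_t$, with $B$ a standard Brownian motion, and let $\Gamma_t=\int_0^t\nabla\log u(v,X_v)\,dv$. Given $X_1=y$, the path is a Brownian bridge whose law does not depend on $\theta$, and \eqref{eq:follmer} equals $\EE(\Gamma_1\mid X_1=y)$. When $\theta=0$, we have for each $v<1$
\[
\EE\big[a(X_1)\nabla\log u(v,X_v)\big]=\EE\,\nabla u(v,X_v)=\nabla u(0,0).
\]
By Tonelli's theorem, $\EE[a(X_1)\Gamma_1]=\nabla u(0,0)$, which is finite. Hence \eqref{eq:follmer} is finite for almost every $y$ with $a(y)>0$.

For general $\theta$, It\^o's formula shows that $u(t,X_t)e^{-\theta^\top\Gamma_t}$ has drift
\[
e^{-\theta^\top\Gamma_t}\big(\theta^\top\nabla u-u\,\theta^\top\nabla\log u\big)=0 .
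\]
It is therefore a non-negative local martingale on $[0,1)$, started at $m$. We have $u(t,X_t)\to a(X_1)$ almost surely, by martingale convergence when $\theta=0$ and by equivalence of laws otherwise. Fatou's lemma gives
\[
\EE\big[a(X_1)e^{-\theta^\top\Gamma_1};\ a(X_1)>0\big]\le m .
\]
Jensen's inequality, conditionally on $X_1$, now yields \eqref{eq:vector}.
\end{proof}

\section{Proof for binary outcomes}
\label{s:binary}
\begin{proof}[Proof of Theorem~\ref{thm:binary}]
If the weights exist, then $\EE R\le\alpha$ whenever all $\delta_t\le0$.

Conversely, set $V_n=R$ and work backwards. Given the history before patient $t$, the conditional mean of $V_t$ is a non-negative affine function $g(q_0,q_1)$ of the two response probabilities. Let $V=V_{t-1}$ be its maximum over $0\le q_1\le q_0\le1$. The maximisers define a law with all $\delta_t\le0$ under which $\EE R=V_0$, so $V_0\le\alpha$.

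Put $h=(g(0,1)-V)^+$. We claim that $g(q_0,q_1)\le V+h(q_1-q_0)$ on $[0,1]^2$. Both sides are affine, so it suffices to check the corners. The claim is immediate at $(0,0)$, $(1,1)$ and $(0,1)$, and also at $(1,0)$ if $h=0$. If $h>0$, then
\[
g(1,0)=g(0,0)+g(1,1)-g(0,1)\le2V-(V+h)=V-h .
\]
Since $g(1,0)\ge0$, we also have $h\le V$. Take $w_t=h/V$, or $w_t=0$ if $V=0$. Under any law, the conditional mean of $V_t$ is then at most $V_{t-1}(1+w_t\delta_t)\le V_{t-1}e^{w_t\delta_t}$. Iterating gives $\EE[R\exp(-\sum_tw_t\delta_t)]\le\alpha$, which implies the result.
\end{proof}

\section{Proof for designs calibrated at the global null}
\label{s:any}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
The idea is to factorise the test into evidence for benefit and evidence for harm, and to discard the second factor. Let $\alpha_0=\EE_0R$. If $\alpha_0=0$, then $R=0$ almost surely under every $\theta$ and there is nothing to prove. Assume that $\alpha_0>0$, and write $\varepsilon=c-1$ and $\kappa=1/(1+\sqrt c)$. Then
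\begin{equation}
\label{eq:constants}
1+\kappa\varepsilon=\sqrt c,\qquad s\kappa\varepsilon=1-s,\qquad s(1-\kappa)=\kappa,\qquad s^2(1+\varepsilon)=1 .
\end{equation}

\emph{Embedding.} For $u\in(t-1,t]$, let $b_u=\theta_{j_t}\sqrt{\II_t}$. Consider
\[
dU=b\,du+dB,\qquad dU'=\sqrt\varepsilon\,b\,du+dB',
\]
where $B$ and $B'$ are independent standard Brownian motions. The original design is run on the increments $Z_t=U_t-U_{t-1}$. Over step $t$, the increment of $s(U+\sqrt\varepsilon\,U')$ is sufficient for $\theta$ and has law $N(\theta_{j_t}\sqrt{c\,\II_t},1)$. Both paths can therefore be simulated from the data of the $c$-fold design without knowledge of $\theta$. Their joint laws under different values of $\theta$ are equivalent.

\emph{Factorisation.} Let $M_u=\EE_0(R\mid U_v,\,v\le u)$. By the martingale representation theorem, $M$ is continuous and $dM=Mh\,dU$ until $M$ reaches zero, for a predictable process $h$. On $\{R>0\}$, the path of $M$ is bounded away from zero and $\int h^2du<\infty$. All integrals below are over $[0,T]$ and are used only on this event.

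Let $h^+$ and $h^-$ be the positive and negative parts of $h$, put $Q=\int(h^+)^2du$, and define
\begin{gather*}
\log L^+=\int h^+dU-\frac Q2,\qquad \log L^-=-\int h^-dU-\frac12\int(h^-)^2du,\\
\log L'=\kappa\sqrt\varepsilon\int h^+dU'-\frac{\kappa^2\varepsilon Q}{2}.
\end{gather*}
Then $R=\alpha_0L^+L^-$. The new procedure rejects with probability $R^*=\min(R,\alpha_0L^+L')$ on $\{R>0\}$, and does not reject otherwise. This is a randomised Markov threshold in the sense of \citet{rm}. It reports
\[
W_j=\sqrt c\sum_{t:\,j_t=j}\sqrt{\II_t}\int_{t-1}^th^+_u\,du,\qquad\text{so that}\qquad\theta^\top W=\sqrt c\int h^+b\,du .
\]

We use the following fact twice. Let $\mathcal E$ be a stochastic exponential driven by $B$ and $B'$, whose integrands are linear combinations of $h^+$ and $h^-$. Then
\begin{equation}
\label{eq:exp}
\EE_\theta[\mathcal E;\ R>0]\le1 .
\end{equation}
To see this, stop when $M$ first falls to $1/n$ or below. The stopped exponential is a non-negative supermartingale. On $\{R>0\}$, the stopping has no effect for large $n$, so Fatou's lemma applies.

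\emph{Error rate.} By the first identity in \eqref{eq:constants}, for every $\theta\in\RR^J$,
\[
\log(L^+L')-\theta^\top W=\int h^+dB+\kappa\sqrt\varepsilon\int h^+dB'-\frac{(1+\kappa^2\varepsilon)Q}{2}.
\]
This is the logarithm of a stochastic exponential. By \eqref{eq:exp},
\[
\EE_\theta\big[R^*\one\{\theta^\top W\le0\}\big]\le\alpha_0\,\EE_\theta\big[L^+L'e^{-\theta^\top W};\ R>0\big]\le\alpha .
\]

\emph{Power.} Let $C_s=\max_{0\le v\le1}(1-v)v^s=s^s/(1+s)^{1+s}$. On $\{R>0\}$,
\begin{equation}
\label{eq:loss}
R-R^*=R\,(1-L'/L^-)^+\le C_s\,R\,(L^-/L')^s .
\end{equation}
Substituting $\int h^+b\,du=\log L^++Q/2-\int h^+dB$ into the definition of $L'$ gives
\[
\log L'=\kappa\varepsilon\log L^++\frac{\kappa\varepsilon(1-\kappa)Q}{2}-\kappa\varepsilon\int h^+dB+\kappa\sqrt\varepsilon\int h^+dB' .
\]
By \eqref{eq:constants}, it follows that $(L')^{-s}=(L^+)^{s-1}D$, where
\[
\log D=s\kappa\varepsilon\int h^+dB-s\kappa\sqrt\varepsilon\int h^+dB'-\frac{\kappa^2\varepsilon Q}{2}.
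\]
The martingale part has quadratic variation $s^2\kappa^2\varepsilon(1+\varepsilon)Q=\kappa^2\varepsilon Q$, so $D$ is a stochastic exponential. Using $L^+L^-=R/\alpha_0$,
\[
R\,(L^-/L')^s=\alpha_0^{1-s}R^s\,L^-D\le\alpha^{1-s}L^-D .
\]
If $\theta\ge0$, then $b\ge0$, and hence $L^-\le\exp\{-\int h^-dB-\frac12\int(h^-)^2du\}$. Because $h^+h^-=0$, the product of this upper bound with $D$ is again a stochastic exponential. Combining \eqref{eq:exp} and \eqref{eq:loss} gives $\EE_\theta(R-R^*)\le C_s\alpha^{1-s}$.
\end{proof}

\section{Proofs of the propositions}
\label{s:limits}
\begin{proof}[Proof of Proposition~\ref{prop:size}]
Let $\theta^*_j=\theta_j-\delta$ for all $j$. By \eqref{eq:fwer}, the event in question has probability at most $\alpha$ under $\theta^*$. Append one step, ignored by the procedure, that brings the total information to exactly $\II_{\max}$. The likelihood ratio of $\theta$ to $\theta^*$ is then $\exp(\delta\Xi-\delta^2\II_{\max}/2)$, where
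\[
\Xi=\sum_t\sqrt{\II_t}\,\big(Z_t-\theta^*_{j_t}\sqrt{\II_t}\big).
\]
By successive conditioning, $\EE_{\theta^*}\exp(v\Xi-v^2\II_{\max}/2)=1$ for all real $v$. Thus $\Xi\sim N(0,\II_{\max})$ under $\theta^*$, and the Neyman--Pearson lemma gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Both lower bounds use the same argument. Draw $\theta$ from a prior. Suppose that, on an event of probability $1-o(1)$ determined by the data, every population that may be reported has posterior probability at least $\rho-o(1)$ of a non-positive effect. Averaging \eqref{eq:fwer} over the prior then shows that the rejection probability is at most $\alpha/\rho+o(1)$. We use the event $\max_j|Z_j|\le2\sqrt{\log J}$.

(a) The test that rejects when $J^{-1/2}\sum_jZ_j>z_\alpha$ is monotone. Its power tends to one because $J\mu^2\to\infty$.

For the lower bound, draw the means $\eta_j=\theta_j\sqrt{\II_j}$ independently, equal to $2\mu$ with probability $3/4$ and to $-2\mu$ otherwise. Since $\lambda_j\theta_j\propto2^j\eta_j$, the effect in a union has the sign of $\eta_l$, where $l$ is the largest index in the union. The posterior probability that $\eta_l<0$ is $(1+3e^{4\mu Z_l})^{-1}$. This equals $1/4-o(1)$ uniformly on the stated event, so we may take $\rho=1/4$.

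It remains to compare this mixture with the alternative $\eta_j\equiv\mu$. Let $\eta$ and $\eta'$ be independent draws from the two-point prior, whose mean is $\mu$. The $\chi^2$ divergence of the mixture from the alternative is
\[
\big(\EE e^{(\eta-\mu)(\eta'-\mu)}\big)^J-1=(1+O(\mu^4))^J-1\to0 .
\]
The total variation distance therefore tends to zero, and the bound $4\alpha+o(1)$ transfers to the alternative.

(b) The posterior probability that $\theta_j=\delta$ is $(1+3e^{-2\delta Z_j})^{-1}$, which is $1/4+o(1)$ uniformly on the stated event. A population has a positive effect only if more than half of its weight lies on subgroups with $\theta_j=\delta$. By Markov's inequality, this has posterior probability at most $1/2+o(1)$. We may therefore take $\rho=1/2$.

To construct the test, assume that $\delta\le1$ and use the Hermite combination
\[
f(z)=z^3-3z+2\delta(z^2-1)+\delta^2z .
\]
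Then $\EE_\theta f(Z_j)=\theta_j(\theta_j+\delta)^2$ and $\operatorname{Var}_\theta f(Z_j)\le C(1+\theta_j^4)$, where $C$ denotes an absolute constant. Reject when $\sum_jf(Z_j)\ge\tau:=J\delta^3/2$. Note that $J/\tau^2\to0$.

Under the prior, the $f(Z_j)$ are independent with mean $\delta^3$ and bounded variance. Chebyshev's inequality shows that the average power tends to one.

For $\theta\le0$, let $M=-\sum_j\theta_j(\theta_j+\delta)^2\ge0$. A subgroup with $\theta_j\le-2$ contributes at least $|\theta_j|^3/4$ to $M$, so $\sum_j\theta_j^4\le16J+(4M)^{4/3}$. By Chebyshev's inequality, the rejection probability is at most
\[
\frac{C(J+M^{4/3})}{(\tau+M)^2}\le C\Big(\frac{J}{\tau^2}+\tau^{-2/3}\Big),
\]
which tends to zero uniformly over $\theta\le0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Bauer and K\"ohne(1994)]{bk} P. Bauer and K. K\"ohne. Evaluation of experiments with adaptive interim analyses. \emph{Biometrics}, 50:1029--1041, 1994.
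\bibitem[Bauer and Posch(2004)]{bp} P. Bauer and M. Posch. Letter to the editor. \emph{Statistics in Medicine}, 23:1333--1334, 2004.
\bibitem[Bertsekas and Shreve(1978)]{bs} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.
\bibitem[Brannath and Fischer(2026)]{bf} W. Brannath and L. Fischer. Anytime-valid testing with e-values and confirmatory adaptive designs. arXiv:2606.00878, 2026.
\bibitem[Brannath et al.(2002)]{bpb} W. Brannath, M. Posch and P. Bauer. Recursive combination tests. \emph{Journal of the American Statistical Association}, 97:236--244, 2002.
\bibitem[Burdon et al.(2023)]{bbj} A. J. Burdon, R. D. Baird and T. Jaki. Adaptive enrichment trial designs using joint modeling of longitudinal and time-to-event data. arXiv:2301.10640, 2023.
\bibitem[Clerico(2024)]{clerico} E. Clerico. On the optimality of coin-betting for mean estimation. arXiv:2412.02640, 2024.
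\bibitem[F\"ollmer(1985)]{follmer} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, pages 156--163. Springer, 1985.
\bibitem[Howard et al.(2021)]{howard} S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Annals of Statistics}, 49:1055--1080, 2021.
\bibitem[Imbens et al.(2026)]{imbens} G. Imbens, L. Masoero, A. Rakhlin, T. S. Richardson and S. Vijaykumar. Demonstration experiments. arXiv:2603.06941, 2026.
\bibitem[Koning and van Meer(2025)]{koning} N. W. Koning and S. van Meer. Anytime validity is free: inducing sequential tests. arXiv:2501.03982, 2025.
\bibitem[Lehec(2013)]{lehec} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 49:885--899, 2013.
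\bibitem[Lehmacher and Wassmer(1999)]{lw} W. Lehmacher and G. Wassmer. Adaptive sample size calculations in group sequential trials. \emph{Biometrics}, 55:1286--1290, 1999.
\bibitem[Magnusson and Turnbull(2013)]{mt} B. P. Magnusson and B. W. Turnbull. Group sequential enrichment design incorporating subgroup selection. \emph{Statistics in Medicine}, 32:2695--2714, 2013.
\bibitem[Marcus et al.(1976)]{marcus} R. Marcus, E. Peritz and K. R. Gabriel. On closed testing procedures with special reference to ordered analysis of variance. \emph{Biometrika}, 63:655--660, 1976.
\bibitem[M\"uller and Sch\"afer(2001)]{ms} H.-H. M\"uller and H. Sch\"afer. Adaptive group sequential designs for clinical trials: combining the advantages of adaptive and of classical group sequential approaches. \emph{Biometrics}, 57:886--891, 2001.
\bibitem[Proschan and Hunsberger(1995)]{ph} M. A. Proschan and S. A. Hunsberger. Designed extension of studies based on conditional power. \emph{Biometrics}, 51:1315--1324, 1995.
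\bibitem[Ramdas and Manole(2023)]{rm} A. Ramdas and T. Manole. Randomized and exchangeable improvements of Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611, 2023.
\bibitem[Rosenblum(2014)]{rosenblum} M. Rosenblum. Uniformly most powerful tests for simultaneously detecting a treatment effect in the overall population and at least one subpopulation. \emph{Journal of Statistical Planning and Inference}, 155:107--116, 2014.
\bibitem[Rosenblum et al.(2020)]{rfl} M. Rosenblum, E. X. Fang and H. Liu. Optimal, two-stage, adaptive enrichment designs for randomized trials, using sparse linear programming. \emph{Journal of the Royal Statistical Society B}, 82:749--772, 2020.
\bibitem[Sandoval et al.(2026)]{sandoval} R. J. Sandoval, I. Waudby-Smith and M. I. Jordan. Multi-armed sequential hypothesis testing by betting. arXiv:2603.17925, 2026.
\bibitem[Scheff\'e(1953)]{scheffe} H. Scheff\'e. A method for judging all contrasts in the analysis of variance. \emph{Biometrika}, 40:87--104, 1953.
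\bibitem[Shao et al.(2026)]{shao} J. Shao, A. Gong, J. Shen and W. Wei. A unified adaptive enrichment design for power enhancement. arXiv:2608.26558, 2026.
\bibitem[Simon and Simon(2013)]{simon} N. Simon and R. Simon. Adaptive enrichment designs for clinical trials. \emph{Biostatistics}, 14:613--625, 2013.
\bibitem[Stallard(2023)]{stallard} N. Stallard. Adaptive enrichment designs with a continuous biomarker. \emph{Biometrics}, 79:9--19, 2023.
\bibitem[Tsiatis and Davidian(2025)]{td} A. A. Tsiatis and M. Davidian. Independent increments and group sequential tests. \emph{Statistics in Medicine}, 2025.
\bibitem[Xu et al.(2021)]{xu} Z. Xu, R. Wang and A. Ramdas. A unified framework for bandit multiple testing. arXiv:2107.07322, 2021.
\end{thebibliography}

\end{document}
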